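# Inseparability and singularities of Lusztig's unipotent pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig attached a canonical filtration to each unipotent element of a special orthogonal group. This gives a bijection Ψ from a union of smooth varieties onto the unipotent variety; the images are the *unipotent pieces*. In characteristic 2 we determine the field of definition of the filtration over an arbitrary field, the degree of Ψ on every piece, and the completed local ring of every piece at every point. The pieces turn out to be singular in general, which disproves Lusztig's smoothness conjecture. We then determine exactly which simple simply connected groups, in any characteristic, have only smooth pieces.

## 1. Introduction

### 1.1. Known results

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p$. A *Dynkin cocharacter* $\tau$ is one given by the weighted Dynkin diagram of a complex nilpotent orbit. It defines a grading $\mathfrak g=\bigoplus\mathfrak g_i$ and subgroups $P=G_{\ge0}\supset G_{\ge1}\supset\cdots$. Lusztig [L1] defined an open subset $X_\tau\subset G_{\ge2}$ and the piece $H_\tau=G\cdot X_\tau$, a reduced locally closed subvariety of $G$. Conjugation gives a morphism
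$$\Psi_\tau:Y_\tau=G\times^PX_\tau\longrightarrow H_\tau .$$

The main theorem of [L2], Theorem 1.7, says that for special orthogonal groups these maps together form a bijection onto the unipotent variety. Clarke and Premet [CP] proved this for all $G$, and also for the nilpotent cones of $\mathfrak g$ and $\mathfrak g^*$. Xue [X] described the classes in each piece of a classical group. Premet [P] showed that the alternative definition of nilpotent pieces in [L3] agrees with the original one.

These results describe the pieces as sets. Lusztig conjectured that every piece is smooth [L1, property $\mathfrak P_2$]. For special orthogonal groups, [L2, 1.7] states without proof that $\Psi_\tau$ is an isomorphism, and the smoothness of these pieces is repeated in [X]. Clarke and Premet [CP, §1.4] record smoothness as an open problem in bad characteristic. They also observe that the Lie algebra analogue of $\Psi_\tau$ is not an isomorphism for $\mathfrak{pgl}_2$ when $p=2$. Over imperfect fields, general upper bounds for fields of definition of instability parabolics are given in [GM].

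### 1.2. New results

Let $F$ be a field of characteristic 2. Let $(V,Q)$ be a quadratic space of dimension $D$, nondegenerate over $\bar F$, with polar form $\langle\,,\rangle$. The radical $R$ of the polar form has dimension $D\bmod 2$. Let $u=1+N\in SO(V)(F)$ be unipotent.

A decreasing filtration $X^*$ of $V$ is *adapted* to $u$ if:

- $Q(X^{\ge i})=0$ and $X^{\ge1-i}=(X^{\ge i})^\perp$ for $i\ge1$;
- $NX^{\ge i}\subset X^{\ge i+2}$ for all $i$;
- for $i\ge1$, the form on $\mathrm{gr}^{-i}X^*$ given by $Q(N^{i/2}x)$ ($i$ even) or $\langle x,N^iy\rangle$ ($i$ odd) is nondegenerate.

Lusztig's theorem says that a unique adapted filtration exists if $F$ is finite or algebraically closed. We call the one over $\bar F$ *canonical*.

Put $r_i=\operatorname{rank}N^i$ for $i\ge1$. Define $F^2$-subspaces of $F$ by
$$\Lambda_0=Q(R),\qquad \Lambda_a=\{\langle x,N^{a-1}x\rangle: x\in\ker N^a\}\quad(a=2,4,\dots).$$
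Link $a$ to $a+2$ when $r_{a+1}$ is odd. This cuts $\{0,2,4,\dots\}$ into intervals, which we call *runs*. For a run $I$ put $\Lambda_I=\sum_{a\in I}\Lambda_a$. For a subset $\Lambda\subset F$ write $F[\Lambda]=F(\sqrt{\alpha/\beta}:\alpha,\beta\in\Lambda\setminus0)$.

**Theorem A.** *The field of definition over $F$ of the canonical filtration of $u$ is the compositum $F_u$ of the fields $F[\Lambda_I]$. In particular it lies in $F^{1/2}$, and $V$ has an adapted filtration if and only if $\dim_{F^2}\Lambda_I\le1$ for every run $I$.*

Now take $F=k$. Let $\lambda$ be a partition of $D$ whose even parts have even multiplicity. Let $m_i$ be the multiplicity of $i$, and put $f_i=f_{-i}=m_{i+1}+m_{i+3}+\cdots$ for $i\ge0$. The piece $H_\lambda$ consists of the $u$ whose canonical filtration has $\dim\mathrm{gr}^i=f_i$. If all parts of $\lambda$ are even, this is a union of two pieces, and our statements apply to each.

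**Theorem B.** *For $SO(V)$ with $p=2$, the morphism $\Psi_\lambda$ is finite and purely inseparable of degree $2^{d(\lambda)}$, where*
$$d(\lambda)=\#\{\text{distinct odd values among }f_2,f_4,\dots\}+\sum_{a\ge2\text{ even},\ f_a\text{ odd}}m_a .$$
*It is an isomorphism if and only if every part of $\lambda$ greater than 1 has even multiplicity.*

Let $C(m)=\operatorname{Spec}k[x_ix_l:1\le i,l\le m]$ be the cone of symmetric $m\times m$ matrices of rank at most 1. In characteristic 0 these cones are familiar as singularities of orbit *closures* [KP]. For $u\in H_\lambda$ put
$$J(u)=\{j\text{ odd}: r_j\text{ is odd and }m_j>0\}.$$

**Theorem C.** *Let $G=SO(V)$ or $\mathrm{Spin}(V)$, with $p=2$. The completed local ring of $H_\lambda$ at $u$ is isomorphic to that of*
$$\mathbb A^s\times\prod_{j\in J(u),\ j\ge3}C(m_j)$$
*at the origin, for the appropriate $s$. Consequently:*

1. *Every piece is normal and Cohen–Macaulay.*
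2. *$H_\lambda$ is singular at $u$ if and only if $J(u)\not\subset\{1\}$.*
3. *$H_\lambda$ is singular if and only if $\lambda$ has an odd part $j\ge3$ of even multiplicity such that the number of odd parts larger than $j$ is odd. Singular pieces exist exactly when $D\ge11$.*

For example, the 42-dimensional piece $(5,3,3)$ of $SO_{11}$ has the transverse singularity $xy=z^2$ along a class of dimension 40.

**Theorem D.** *Let $G$ be simple and simply connected. Then $G$ has a singular unipotent piece if and only if*

- *$p=2$ and $G$ has type $B_n$ $(n\ge5)$, $D_n$ $(n\ge6)$, $E_7$ or $E_8$; or*
- *$p=3$ and $G$ has type $E_8$.*

*In the last case the piece $A_7$ is singular, as are the corresponding nilpotent pieces of $\mathfrak g$ and $\mathfrak g^*$.*

Thus the problem in [CP] has a negative answer in all three of its settings. We do not list all the singular pieces of $E_8$ for $p=2$.

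## 2. General lemmas

We use the following results of [CP] (see also [P, §1]). Let $G_0=Z_G(\tau)$. Let $G_0^\perp$ be the connected kernel of a character of $G_0$ dual to a multiple of $\tau$ under a Weyl-invariant inner product. Then $X_\tau$ is the preimage of the $G_0^\perp$-semistable vectors under $G_{\ge2}\to G_{\ge2}/G_{\ge3}=\mathfrak g_2$. Moreover $H_\tau$ is open in the closed set $G\cdot G_{\ge2}$, and $H_\tau\cap G_{\ge2}=X_\tau$.

Hence $\Psi_\tau$ is proper and bijective, so it is a finite homeomorphism. Also $\dim H_\tau=\dim\mathfrak g_{<0}+\dim\mathfrak g_{\ge2}$, which is the dimension of the complex orbit.

For $SO(V)$ these are the pieces $H_\lambda$. Indeed, let $\Delta_i$ be the determinant of the form on $\mathrm{gr}^{-i}$, or its half-discriminant in odd dimension. Then $\prod_{i\ge1}\Delta_i^{\,i}$ is a homogeneous $G_0^\perp$-invariant on $\mathfrak g_2$. So the elements adapted to the filtration defined by $\tau$ lie in $X_\tau$. Both families of sets partition the unipotent variety, so they coincide.

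We identify $T_uG$ with $\mathfrak g$ by right translation.

**Lemma 1.** *Let $H=H_\tau$, and let $\phi:(W,w)\to(H,u)$ be a morphism of pointed varieties.*

(a) *If $d\phi_w$ is injective and $\dim_wW=\dim H$, then $\phi$ induces an isomorphism of completed local rings.*

(b) *If $W$ is smooth and $\operatorname{rank}d\phi_w\ge\dim H$, then $H$ is smooth at $u$.*

(c) *Let $u\in X_\tau$ have image $e\in\mathfrak g_2$, and put $\kappa=\dim\ker(\operatorname{ad}e|_{\mathfrak g_{<0}})$. Then the subspace $T_0=\mathfrak g_{\ge2}+(1-\operatorname{Ad}u)\mathfrak g$ of $T_uH$ has dimension at least $\dim H-\kappa$. If $\kappa=0$, then $H$ is smooth at $u$.*

*Proof.* Since $\Psi_\tau$ is finite and bijective, $\widehat{\mathcal O}_{H,u}$ embeds in a completed local ring of the smooth variety $Y_\tau$. So it is a domain. In (a) it surjects onto a ring of the same dimension, so the kernel is zero. For (b), apply (a) to a suitable smooth subvariety of $W$.

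In (c), $T_0$ is the image of $d\Psi_\tau$. The map $1-\operatorname{Ad}u:\mathfrak g/\mathfrak g_{\ge0}\to\mathfrak g/\mathfrak g_{\ge2}$ has associated graded $-\operatorname{ad}e$, so its kernel has dimension at most $\kappa$. The last assertion follows from (b). ∎

**Lemma 2.** *Let $L\subset G$ be a Levi subgroup and $\tau$ a Dynkin cocharacter of $L$. Then $X^L_\tau=X^G_\tau\cap L$. Let $u\in H^L_\tau$.*

(a) *If $H_\tau^G$ is smooth at $u$, so is $H^L_\tau$.*

(b) *If the $G$-class of $u$ is open in $H^G_\tau$, then its $L$-class is open in $H^L_\tau$.*

*Proof.* Let $A\subset G_0^\perp$ be the connected centre of $L$. If $e\in\mathfrak l_2$ is $G_0^\perp$-unstable, then $A$ fixes $e$ and so lies in its optimal parabolic. Every maximal torus of that parabolic contains an optimal cocharacter [K]. So $e$ is unstable for $Z_{G_0^\perp}(A)=L_0^\perp$. The converse is clear, and the first assertion follows.

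The continuous map $H^G_\tau\to G/P$ given by $\Psi_\tau^{-1}$ sends $(H^G_\tau)^A$ into $(G/P)^A$. The preimage of the connected component $L/(L\cap P)$ is $H^L_\tau$. So $H^L_\tau$ is open in $(H^G_\tau)^A$. The fixed locus of a torus in a smooth variety is smooth, which gives (a). In the $A$-fixed locus of a $G$-orbit all $L$-orbits are open, because taking $A$-invariants of tangent spaces is exact. This gives (b). ∎

## 3. The canonical filtration

In §§3–6 the characteristic is 2. We recall facts from [L2, 1.1, 1.9, 2.11], which hold over any field $F$.

We have $Q(Nx)=\langle x,Nx\rangle$, and the adjoint of $N$ is $u^{-1}N$. If $D$ is even, a unipotent isometry lies in $SO(V)$ exactly when $r_1$ is even. There is a $u$-stable orthogonal decomposition
$$V=R\perp V_1\perp V_2\perp\cdots\tag{1}$$
in which $NR=0$ and $V_i$ consists of $c_i$ Jordan blocks of size $i$. Putting $r_0=\dim V/R$, we have $c_i=r_{i-1}-2r_i+r_{i+1}$.

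The space $E_i=V_i/NV_i$ is canonically the $i$-th Jordan multiplicity space of $N$ on $V/R$. It carries the nondegenerate symmetric form $b_i(x,y)=\langle x,N^{i-1}y\rangle$. For odd $i$ this form is alternating, so $c_i$ is even. It follows that $r_a$ is even for even $a$. For even $a\ge2$ we have $\Lambda_a=\{b_a(x,x)\}$, which is the $F^2$-span of the diagonal entries of $b_a$.

Define $\delta_i\in\{0,1\}$ as follows. For odd $j$, put $\delta_j=r_j\bmod2$. For even $a\ge0$, put $\delta_a=1$ exactly when $\Lambda_a\ne0$ or $\delta_{a+1}=1$. Then
$$j\text{ odd and }\delta_j=1\ \Longrightarrow\ \delta_{j-1}=\delta_{j+1}=1.\tag{2}$$
Indeed, if $r_j$ is odd and $r_{j+2}$ is even, then $c_{j+1}$ is odd, so $b_{j+1}$ is not alternating.

Put $\rho_i(\lambda)=\sum_l\max(\lambda_l-i,0)=f_i+2\sum_{l>i}f_l$. The next statement is a convenient form of the known description of the pieces [L2, X]. We prove it together with Theorem A.

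**Proposition 3.** *We have $u\in H_\lambda$ if and only if $r_i+\delta_i=\rho_i(\lambda)$ for all $i\ge0$.*

*Proof of Theorem A and Proposition 3.* The $\rho_i$ determine $\lambda$, so only the forward implication of the proposition needs proof. We use induction on $D$. The case $N=0$ is trivial.

Let $n\ge2$ be the largest size of a Jordan block. Over $\bar F$, Lusztig's recursion [L2, 2.2–2.6] is as follows.

- If $b_n$ is alternating, put $L=N^{n-1}V$ and $h=n-1$.
- Otherwise let $L$ be the unique line with $Q(L)=0$ and $L^\perp=\{x:\langle x,N^{n-1}x\rangle=0\}$, and put $h=n$. In this case $X^{\ge n}=L$.

Let $u'\in SO(V')$ be the element induced on $V'=L^\perp/L$, with canonical filtration $X'^*$. Then $X^{\ge i}$ is $V$ for $i\le-h$, is $0$ for $i>h$, and is the preimage of $X'^{\ge i}$ otherwise. Also $X'^{\ge h+1}=0$. Hence
$$\rho_i-\rho_i'=2\dim L\ \ (i<h),\qquad \rho_h-\rho'_h=\dim L,\qquad\rho_i=\rho'_i\ \ (i>h).\tag{3}$$
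The field of definition of $X^*$ is obtained by adjoining to $F$ first that of $L$ and then that of $X'^*$. We check in each case that $r_i+\delta_i$ changes as in (3), and that the fields match.

*Case 1: $b_n$ is alternating.* Here $L$ is defined over $F$ and $c_n$ is even. The $c_n$ blocks of size $n$ become blocks of size $n-2$, with the same alternating form if $n>2$. All $\delta_i$, all $\Lambda_a$ and all runs are unchanged, and the $r_i$ change as in (3).

In the remaining cases $n$ is even. The hyperplane $b_n(x,x)=0$ has equation $\sum\sqrt{(b_n)_{ii}}\,x_i=0$. So the field of definition of $L^\perp$ is $F_1=F[\Lambda_n]$. Extend scalars to $F_1$, and write the hyperplane as the $b_n$-orthogonal of some $v\in V_n$. We have
$$Q(N^{n-1}v)=\langle N^{n-2}v,N^{n-1}v\rangle,$$
which is $0$ if $n>2$ and is $b_2(v,v)$ if $n=2$. Whenever it vanishes, $L=F_1N^{n-1}v$.

*Case 2: $b_n(v,v)=0$.* Choose a nondegenerate plane in $E_n$ containing $v$, and split off the two blocks it generates. The complement in $E_n$ is alternating, so $c_n$ is even and $\{n\}$ is a run. In $V'$ the two blocks become blocks of odd size $n-1$. Thus $r_i$ drops by 2 for $i<n$, $\delta_n$ drops by 1, and $\Lambda'_n=0$. Nothing else changes apart from the extension of scalars. So (3) holds for $r_i+\delta_i$, and $(F_1)_{u'}=F_u$.

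*Case 3: $b_n(v,v)\ne0$.* Split off the block generated by $v$. The complement in $E_n$ is alternating, so $c_n$ is odd, and $n-2$ and $n$ lie in one run $I$.

If $n>2$, this block becomes a block of size $n-2$ generated by $Nv$, and $b'_{n-2}(Nv,Nv)=b_n(v,v)$. Since $b_n(v,v)$ spans $F_1^2\Lambda_n$, the run $I\setminus\{n\}$ of $u'$ has $\Lambda'_{I\setminus\{n\}}=F_1^2\Lambda_I$. Also $\Lambda'_n=0$, and the other runs are unchanged. Hence $(F_1)_{u'}=F_u$.

If $n=2$, then $r_1$ is odd, so $R=Fv_0\neq0$. The line $L$ is spanned by $Nv+\sqrt{b_2(v,v)/Q(v_0)}\,v_0$, and its field of definition is $F[\Lambda_0+\Lambda_2]=F_u$. The block disappears in $V'$, and $\Lambda'_a=0$ for $a\ge2$. So no further extension occurs.

In both subcases $r_i$ drops by 2 for $i\le n-2$. Each of $r_{n-1},\delta_{n-1},\delta_n$ drops by 1, while $\delta_{n-2}=\delta'_{n-2}=1$. This agrees with (3). ∎

For $u\in H_\lambda$, Proposition 3 gives
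$$\delta_a\equiv f_a\pmod 2\quad(a\text{ even}),\qquad c_i=m_i-\delta_{i-1}+2\delta_i-\delta_{i+1}.\tag{4}$$
Let $j$ be odd. By (2), $\delta_j=0$ unless $f_{j-1}$ and $f_{j+1}$ are both odd. If they are, then $c_j=m_j-2+2\delta_j$, so $m_j=0$ forces $\delta_j=1$. We draw three conclusions.

- The Jordan type of $u$ is determined by $\lambda$ and $J(u)$.
- For $j\in J(u)$ we have $c_j=m_j$, and this number is even.
- The locus $J(u)=\emptyset$ is open in $H_\lambda$, since on it all ranks $r_i$ are as large as possible.

## 4. The strata of constant Jordan type are smooth

We now work over $k$, with $G=SO(V)$ and $\bar V=V/R$. If $D$ is odd, fix $v_0\in R$ with $Q(v_0)=1$. Identify $\bar V$ with a complement of $R$, and let $Q_0$ be the restriction of $Q$ to it.

Fix $u\in H_\lambda$, with Jordan type $\mu$ on $\bar V$. Let $S\subset H_\lambda$ be the reduced locus of elements of type $\mu$. Put $K=\{a\ge2\text{ even}:f_a\text{ even}\}$. By Proposition 3, $S$ is the set-theoretic preimage of the reduced subvariety $Z\subset Sp(\bar V)$ defined by these conditions:

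- the Jordan type is $\mu$;
- $b_a$ is alternating for $a\in K$;
- $b_a$ is not alternating if $a\ge2$ is even, $a\notin K$, and $r_{a+1}$ is even.

The last condition is open.

The $E_a$ are vector bundles on $Z$. For a scheme $T$ over $Z$, let $T^\square\to T$ be the bundle of bases of the $E_a$, for $a$ even. Gram matrices give a morphism $T^\square\to\mathcal B=\prod_a\mathcal B_a$. Here $\mathcal B_a$ is the space of $c_a\times c_a$ matrices that are alternating if $a\in K$, and symmetric otherwise. Let $\mathcal O_\mu$ be the complex symplectic nilpotent orbit of type $\mu$.

**Proposition 4.** *The morphism $S^\square\to\mathcal B$ is smooth. Hence $S$ is smooth. It has pure dimension $\dim\mathcal O_\mu-c(\lambda)$, where $c(\lambda)$ depends only on $\lambda$.*

*Proof. Step 1: $Z^\square\to\mathcal B$ is smooth.* This step follows [L1, §§2–3]. The weight filtration of $N$ is self-dual. It varies algebraically on $Z$, because it is built from kernels, images and sums of constant rank. Fix a self-dual grading $\bar V=\bigoplus M_i$ splitting one such filtration, and let $P_\mu$ be the associated parabolic. Then $Z=Sp\times^{P_\mu}Z_0$.

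The fibre $Z_0$ is a preimage under the smooth map $Sp_{\ge2}\to Sp_{\ge2}/Sp_{\ge3}$. It is the preimage of the set of self-adjoint maps $\nu$ of degree 2 such that all $\nu^i:M_{-i}\to M_i$ are bijective and the conditions on the $b_a$ hold.

A self-adjoint $\nu$ of degree 2 amounts to maps $M_{-i-2}\to M_{-i}$ for $i\ge0$, together with the symmetric form $\beta(x,y)=\langle x,\nu y\rangle$ on $M_{-1}$. On even degrees our conditions are open. On odd degrees the maps must be injective, and $\beta$ must be nondegenerate on each member of the resulting flag in $M_{-1}$. The successive quotients of this flag are the $E_a$. In a basis adapted to the flag, block Gaussian elimination writes uniquely
$$\beta=g^{T}\operatorname{diag}(b_a)\,g,$$
with $g$ block unitriangular and otherwise arbitrary. Hence $Z^\square\to\mathcal B$ is smooth, and $\dim Z=\dim\mathcal O_\mu-\sum_{a\in K}c_a$.

*Step 2: the scheme $Z_Q=Z\cap O(Q_0)$.* The quadratic forms on $\bar V$ with the given polar form are $Q_0+\sum t_ix_i^2$. They form an affine space $\mathcal Q=Sp/O(Q_0)$, and the stabilizer $O(Q_0)$ is smooth. Let
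$$\mathcal Z=\{(g,Q')\in Z\times\mathcal Q:Q'\circ g=Q'\}.$$
Its equations are affine-linear in $(t_i)$. The linear part is the Frobenius twist of $(g-1)^T$, which has constant rank $r_1$. The equations are solvable for every $g$: lift $g$ through the bijective isogeny from the odd orthogonal group and apply (1).

Since $Z$ is reduced, $\mathcal Z\to Z$ is therefore an affine bundle. On the other hand, $Sp\times Z_Q\to\mathcal Z$ is an $O(Q_0)$-torsor. Thus $Sp\times Z_Q^\square\to\mathcal B$ is smooth. This map factors through the projection to $Z_Q^\square$. So $Z_Q^\square\to\mathcal B$ is smooth, and $\dim Z_Q=\dim Z-r_1$. For even $D$ we have $S=Z_Q$.

*Step 3: $D$ odd.* The linear forms $\varphi$ with $\varphi(v_0)=1$ form an affine space $G/O(Q_0)$. The pairs $(g,\varphi)$ with $g\in S$ and $\varphi g=\varphi$ form an affine bundle over $S$, by (1) and constancy of rank. This bundle is reduced, and its fibre over the base point of $G/O(Q_0)$ is therefore $Z_Q$. So conjugation $G\times Z_Q\to S$ is smooth and surjective. Step 2 now shows that $S^\square\to\mathcal B$ is smooth and that $\dim S=\dim Z$.

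Finally, (2) and (4) give $c_a=m_a$ for $a\in K$, and $r_1=\rho_1(\lambda)$ when $D$ is even. This proves the dimension statement. ∎

## 5. Proof of Theorem C for $SO(V)$

Keep $u$ and $S$, and put $J=J(u)$. If $J=\emptyset$, then $S$ is open in $H_\lambda$ and we are done. So assume $J\neq\emptyset$.

Near $u$, the decomposition (1) can be chosen algebraically over $S$. To do so, take a complement to $\ker N^{n-1}$, where $n$ is the largest block size. Let $V_n$ be the submodule it generates, pass to $V_n^\perp$, and repeat. We deform the summands $V_j$, $j\in J$, independently.

### Deforming $V_j$ for $j=2t+1\ge3$

Let $w_1,\dots,w_m$ generate $V_j$, where $m=m_j$. For $x\in\mathbb A^m$ put
$$w=\sum x_iw_i,\qquad z=N^{t-1}w,\qquad v=Nz,\qquad\theta=1+Q(v),\qquad u'=u\circ(1+\langle\cdot,v\rangle v).$$
We work near $x=0$, where $\theta\ne0$. Since $\langle z,v\rangle=Q(v)$, we have
$$Q(u'y)=Q(y)+\theta\langle y,v\rangle^2,\qquad\langle u'y,uz\rangle=\langle y,uz\rangle+\theta\langle y,v\rangle .$$
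Thus $u'$ preserves $Q'=Q+\theta^{-1}\langle\cdot,uz\rangle^2$.

Adjoin a solution $\gamma$ of the étale equation $\gamma+\gamma^2Q(z)=\theta^{-1}$. At $x=0$ we have $\gamma=1$. The transvection $g=1+\gamma\langle\cdot,uz\rangle uz$ satisfies $Q\circ g=Q'$. So $u_x=gu'g^{-1}$ preserves $Q$. The maps $u'$ and $g$, and the equation for $\gamma$, involve $x$ only through the products $x_ix_l$. The family $u_x$ is therefore defined on an étale neighbourhood of $(u,0)$ in $S\times C(m)$.

We compute its Jordan type on $V_j$ for $x\neq0$. Put
$$N'=u'-1=N\circ(1+\langle\cdot,v\rangle uz).$$
The second factor has determinant $\theta\neq0$, so $N'$ has exactly $m$ blocks. Since $\langle N^iuv,v\rangle=0$ for all $i\ge0$, we have
$$N'^{\,i}=N^i+\sum_{a+b=i-1}\langle N^a\,\cdot\,,v\rangle N^buv .$$
Only terms with $a,b\le t$ survive. So $N'^{\,j}$ has rank 1 and $N'^{\,j+1}=0$. As $\dim V_j=jm$, the Jordan type is $(j+1,j^{m-2},j-1)$.

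### Deforming $V_1$

If $1\in J$, then $D$ is odd. For $w\in V_1\cong\mathbb A^{m_1}$ near 0, replace the identity on $R\perp V_1$ by the reflection
$$y\mapsto y+\frac{\langle y,w\rangle}{1+Q(w)}(v_0+w).$$
For $w\ne0$ its Jordan type modulo $R$ is $(2,1^{m_1-2})$.

### The local model

Together these deformations give a morphism $\phi:W\to G$, where $W$ is an étale neighbourhood of $(u,0)$ in
$$S\times\prod_{j\in J,\ j\ge3}C(m_j)\times\mathbb A^{m_1}.$$
The last factor is present only if $1\in J$. We verify the hypotheses of Lemma 1(a).

*The image lies in $H_\lambda$.* A nonzero deformation of $V_j$ raises $r_j$ by 1 and preserves the other ranks. So $\delta_j$ drops from 1 to 0. The new single blocks make $\Lambda_{j+1}$ and $\Lambda_{j-1}$ nonzero; for $j=1$, $\Lambda_0$ is nonzero already. So $\delta_{j\pm1}$ remain 1. All other $\delta_i$ are unchanged, and Proposition 3 applies. Since $W$ is reduced, $\phi$ factors through $H_\lambda$.

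*The dimensions agree.* By [CM, §6.1],
$$\dim\mathcal O_\mu=\dim Sp-\tfrac12\Big(\sum_i(\mu_i^*)^2+\#\{\text{odd parts of }\mu\}\Big).$$
Replacing the $m$ parts equal to $j$ by $(j+1,j^{m-2},j-1)$ lowers the sum of squares by $2m-2$ and the number of odd parts by 2. So it raises $\dim\mathcal O_\mu$ by $m$. Deforming all $j\in J$ gives an element with empty $J$, whose stratum is open in $H_\lambda$. Proposition 4 now gives
$$\dim H_\lambda=\dim S+\sum_{j\in J}m_j=\dim W.$$

*The differential is injective.* Here we view tangent vectors in $\operatorname{End}V$. For $\xi\in\operatorname{End}V$, let $\xi_{jj}$ be its diagonal block on $V_j$, or on $R\perp V_1$ if $j=1$. Put
$$\Theta_j(\xi)=\sum_{a+b=j-1}N^a\xi_{jj}N^b .$$
Each $\Theta_j$ kills all commutators $[\eta,u]$. These form the tangent space of the $GL(V)$-class of $u$, which contains $T_uS$.

For $j\ge3$, to first order on $C(m_j)$, the difference $u_x-u$ is $\langle\cdot,v\rangle uv$ plus a commutator. Moreover
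$$\Theta_j(\langle\cdot,v\rangle uv)=\sum_{i,l}x_ix_l\,\langle\cdot,N^{j-1}w_i\rangle N^{j-1}w_l .$$
The space $T_0C(m_j)$ consists of all symmetric matrices, and this formula shows that $\Theta_j\circ d\phi$ is injective on it. Likewise $\Theta_1d\phi(w)=\langle\cdot,w\rangle v_0$ is injective in $w$. Different $j$ affect different blocks, and $\phi$ restricts to the inclusion on $S$. So $d\phi$ is injective.

Lemma 1(a) and Proposition 4 give the asserted local model.

### Consequences

The cone $C(m)$ is a normal toric variety, hence Cohen–Macaulay. For $m\ge2$ it is singular at the origin, since $m(m+1)/2>m$. This proves assertions 1 and 2.

If $j\in J(u)$, then $m_j$ is positive and even, and $f_{j+1}$ is odd. The number $f_{j+1}$ counts the odd parts larger than $j$.

Conversely, suppose that $j$ has these properties. Delete the parts equal to $j$ to get $\lambda'$, and take $u_1\in H_{\lambda'}$. By the discussion after (4), $\delta_j(u_1)=1$. Let $u_2=g\oplus(g^{T})^{-1}$ act on a hyperbolic space, where $g$ has $m_j/2$ blocks of size $j$. Then $u_1\perp u_2$ has the same $\delta_i$ as $u_1$. So it lies in $H_\lambda$ by Proposition 3, and $j\in J(u_1\perp u_2)$.

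The condition in assertion 3 forces $D\ge5+3+3$, and $(5,3,3,1^{D-11})$ satisfies it. ∎

## 6. The degree of Ψ, and spin groups

**Proof of Theorem B.** Let $F=k(H_\lambda)$ and let $u$ be the generic point. The variety $Y_\lambda$ embeds in the product of $H_\lambda$ and a flag variety of $V$. So $k(Y_\lambda)$ is the field of definition of the canonical filtration of $u$. By Theorem A this field is $F_u$.

By §5, $J(u)=\emptyset$. Thus $a$ and $a+2$ are linked exactly when $f_a=f_{a+2}$ is odd. The runs that contribute to $F_u$ are the maximal intervals $I$ on which $f$ takes a constant odd value.

Pass to the purely transcendental extension $k(S^\square)$ of $F$, where $S$ is the open stratum. This preserves the degree. Each $\Lambda_I$ is now spanned by the diagonal entries of the $b_a$ for $0<a\in I$, together with 1 if $0\in I$. Let $n_I$ be the number of these generators.

By Proposition 4, all these diagonal entries have linearly independent differentials. So they are 2-independent, and $[F_u:F]=\prod_I2^{n_I-1}$.

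The run $\{0\}$, if it occurs, has $n_I=1$. For any other contributing run, the $\delta_j$ with $j$ odd equal 1 inside the run and 0 just outside it. Summing (4) over the run gives
$$n_I=2+\sum_{0<a\in I}m_a .$$
This proves the degree formula.

Since $H_\lambda$ is normal, $\Psi_\lambda$ is an isomorphism exactly when $d(\lambda)=0$. This means that $f_2,f_4,\dots$ are even, or equivalently that $m_3,m_5,\dots$ are even. ∎

**Proof of Theorem C for $\mathrm{Spin}(V)$.** The map $\pi:\mathrm{Spin}(V)\to SO(V)$ is a $\mu_2$-torsor. The piece upstairs is $\pi^{-1}(H_\lambda)_{\rm red}$, and $Y_\lambda$ is the same for both groups. If $d(\lambda)=0$, then $Y_\lambda\to SO(V)$ is an immersion. Hence so is $Y_\lambda\to\mathrm{Spin}(V)$, and the two pieces are isomorphic.

Suppose $d(\lambda)>0$. Near $u$ the torsor has an equation $y^2=\vartheta$, with $\vartheta$ a unit. We claim that $d\vartheta$ is nonzero on $T_uS$. After conjugation we may assume that $u\in Z_Q\subset S$.

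Over the function field of a component of $Z_Q^\square$, the square class of $\vartheta$ is the spinor norm of the generic element of $O(Q_0)$. For odd $D$ this uses $Q(v_0)=1$: multiplying an odd product of vectors in the Clifford algebra by $v_0$ does not change its norm.

By Wall's formula [T, Ch. 11], the spinor norm is the determinant of the form $(Nx,Nx')\mapsto\langle x,Nx'\rangle$ on $NV$. On $NV_i$ this form is block antitriangular, with $i-1$ antidiagonal blocks equal to $b_i$. Hence, on the smooth variety $Z_Q^\square$,
$$d\log\vartheta=\sum_{a\text{ even}}d\log\det b_a .$$

Let $a\ge2$ be the largest even integer with $f_a$ odd. By (2) and (4), $b_a$ is not alternating at $u$. So some derivative $\partial\log\det b_a/\partial(b_a)_{ii}=(b_a^{-1})_{ii}$ is nonzero. Smoothness of $Z_Q^\square\to\mathcal B$ proves the claim.

We may therefore take $\vartheta-\vartheta(u)$ as one of the smooth coordinates in the local model of §5. Passing to the torsor replaces this coordinate by its square root. The resulting complete ring is isomorphic to the original one. In particular it is reduced, so it is the completed local ring of the piece of $\mathrm{Spin}(V)$. ∎

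## 7. Proof of Theorem D

Each piece is an irreducible finite union of classes. So it contains exactly one open class, and it is smooth along that class. The number of non-open classes is therefore the number of unipotent classes minus the number in characteristic 0.

By the classification ([LS]; see also [L1, 1.3–1.4]), this excess is zero apart from types $B,C,D$ with $p=2$ and the following cases.

| Type, $p$ | $G_2,3$ | $F_4,2$ | $E_7,2$ | $E_8,2$ | $E_8,3$ |
|---|---|---|---|---|---|
| Excess | 1 | 4 | 1 | 4 | 1 |

In type $C$ the pieces are the loci of constant Jordan type, and they are smooth [L1]; compare Step 1 of Proposition 4. Theorem C handles types $B$ and $D$. The groups $E_7$ and $E_8$ have a Levi subgroup with derived group $\mathrm{Spin}_{12}$. So for $p=2$ they have a singular piece, by Theorem C and Lemma 2(a).

Three cases remain. Dimensions of complex orbits are taken from [CM].

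### 7.1. $G_2$ with $p=3$ has smooth pieces

A short root element $u=x_\beta(1)$ lies in the piece $\tilde A_1$, of dimension 8, by Lemma 2. The special isogeny is bijective and sends $u$ into the piece $A_1$, of dimension 6. So $u$ represents the unique non-open class.

Here $\tau=\beta^\vee$ and $e=e_\beta$. A root $\alpha\ne-\beta$ of negative weight is first or second in a $\beta$-string of length 4, so its structure constant is $\pm1$ or $\pm2$. Also $[e_\beta,e_{-\beta}]\ne0$. Thus $\kappa=0$, and Lemma 1(c) gives smoothness at $u$.

### 7.2. $F_4$ with $p=2$ has smooth pieces

Let $M=\mathrm{Spin}_9\subset G$ be the subsystem subgroup of type $B_4$. Let $u_1,u_2,u_3$ be regular unipotent in Levi subgroups of $M$ of types $B_1$, $B_2$, $B_2A_1$. The first two are also Levi subgroups of $G$. The third lies in a Levi subgroup $C_3$ of $G$, in which $u_3$ has Jordan type $(4,2)$. Let $u_4$ be regular unipotent in a Levi subgroup $\tilde A_2A_1$ of $G$.

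By Lemma 2, these elements lie in the pieces $\tilde A_1$, $B_2$, $C_3(a_1)$, $\tilde A_2A_1$, of dimensions $22,36,38,36$.

*These elements represent the four non-open classes.* The special isogeny preserves dimensions of classes. It sends $u_1$ into the piece $A_1$, of dimension 16. It sends $u_4$ into $A_2\tilde A_1$, of dimension 34. It sends $u_3$ to a non-regular element of a Levi subgroup $B_3$, hence into a piece of dimension at most 36. Finally, in a Levi subgroup $B_3$ the element $u_2$ lies in $H_{(5,1,1)}$ and has $J=\{1\}$. So its class is not open there, nor in $G$ by Lemma 2(b).

*Smoothness at $u_1,u_2,u_3$.* Each $u_i$ lies in $X^M_\tau\cap X_\tau^G$, which is open in $X^M_\tau$. So some neighbourhood $U$ of $u_i$ in $H^M_\tau$ lies in $H^G_\tau$. By Theorem C, $U$ is smooth. The partitions are $(3,1^6)$, $(5,1^4)$, $(5,2,2)$, so $\dim U=14,24,26$ respectively.

The differential of conjugation $G\times U\to H_\tau^G$ at $(1,u_i)$ has rank at least
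$$\dim U+\operatorname{rank}(u_i-1\mid\mathfrak g/\mathfrak m).$$
The module $\mathfrak g/\mathfrak m$ is the spin module. It restricts to $Sp_4\times SL_2$ as $k^4\oplus(k^4\otimes k^2)\oplus k^4$. On it, $u_1,u_2,u_3$ have $8,4,4$ Jordan blocks. The ranks of the differential are therefore at least $14+8$, $24+12$ and $26+12$. These are the dimensions of the pieces, so Lemma 1(b) applies.

*Smoothness at $u_4$.* We show that $\kappa=0$. In Bourbaki's numbering, $e=e_{\alpha_1}+e_{\alpha_3}+e_{\alpha_4}$. Grade $\mathfrak g$ by the coefficient of $\alpha_2$. In degree 0, the negative weight spaces are those of $\mathfrak{sl}_2\oplus\mathfrak{sl}_3$, and $\operatorname{ad}e$ is injective on them.

The components of degrees $\pm1,\pm2,\pm3$ are $\Gamma\otimes E$, $\Gamma$, $E$. Here $E$ has a basis $a\mapsto b$ of weights $-1,1$, where arrows denote $\operatorname{ad}e$. The space $\Gamma$ has a basis of root vectors $y_{il}$, $1\le i\le l\le3$, of weights $2(i+l-4)$, with the $y_{ii}$ long. The Chevalley constants modulo 2 give
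$$y_{11}\mapsto y_{12}\mapsto y_{13}\mapsto y_{23},\qquad y_{22}\mapsto y_{23}.$$
So $\operatorname{ad}e$ is injective in negative weights on $E$ and on $\Gamma$. On $\Gamma\otimes E$ it acts as follows.

- Weight $-5$: $y_{11}a\mapsto y_{12}a+y_{11}b$.
- Weight $-3$: $y_{11}b\mapsto y_{12}b$ and $y_{12}a\mapsto y_{13}a+y_{12}b$.
- Weight $-1$: $y_{12}b\mapsto y_{13}b$, $\ y_{13}a\mapsto y_{23}a+y_{13}b$, and $y_{22}a\mapsto y_{23}a+y_{22}b$.

These images are linearly independent. So $\kappa=0$, and Lemma 1(c) applies.

### 7.3. The piece $A_7$ of $E_8$ is singular for $p=3$

*Setup.* Take the roots to be $\pm\varepsilon_i\pm\varepsilon_l$ and the vectors $\frac12\sum\pm\varepsilon_i$ with an odd number of minus signs. The cocharacter $\chi=(1,\dots,1)$ defines a grading $\mathfrak g=\bigoplus\mathfrak g(l)$. Its centralizer $L$ is a Levi subgroup of type $A_7$. Up to duality, $\mathfrak g(\pm1),\mathfrak g(\pm2),\mathfrak g(\pm3)$ are the $SL_8$-modules $\bigwedge^3k^8$, $\bigwedge^2k^8$, $k^8$.

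The tensor product representation lifts to a homomorphism
$$Sp_8\times SL_2\to\mathrm{Spin}_{16}\to G,$$
which we choose so that the diagonal cocharacter of $SL_2$ is $\chi$. Let $u$ be regular unipotent in $Sp_8$, with Dynkin cocharacter $\tau$ and leading term $e$. Then $u$ is regular in $L$, so $u\in X_\tau$ by Lemma 2. Put $H=H_\tau$ and $\mathfrak g_i(l)=\mathfrak g_i\cap\mathfrak g(l)$.

The image $\mathfrak s=\langle y^-,h,y^+\rangle$ of $\mathfrak{sl}_2$ is a simple Lie algebra. It lies in $\mathfrak g_0$, is fixed by $u$, and commutes with $e$. We have $y^\pm\in\mathfrak g(\pm2)$, and $h=[y^+,y^-]$ acts on $\mathfrak g(l)$ by $l$.

*The action of $e$.* The Schur basis identifies $\bigwedge^n(k[t]/t^8)$ with
$$B_n=k[\sigma_1,\dots,\sigma_n]/(\eta_{9-n},\dots,\eta_8),$$
where $\sigma_i$ and $\eta_i$ are the elementary and complete symmetric polynomials in $n$ variables. The element $e$ acts as multiplication by $\sigma_1$. Degree $d$ has $\tau$-weight $2d-n(8-n)$.

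For $n=3$, set $\sigma_1=0$, $a=-\sigma_2$ and $b=\sigma_3$. Then
$$\eta_6=a^3+b^2,\qquad\eta_7=3a^2b,\qquad\eta_8=a^4+3ab^2 .$$
So $B_3/\sigma_1=k[a,b]/(a^3+b^2,a^4)$. It has dimension 1 in degrees $0,2,3,4,5,6,7,9$ and is zero elsewhere. The dimensions of $B_3$ in degrees $0,\dots,8$ are $1,1,2,3,4,5,6,6,6$. Hence on each of $\mathfrak g(\pm1)$:

- the kernel of $\operatorname{ad}e$ in negative weights is a line, of weight $-3$;
- $\operatorname{ad}e$ is surjective onto weight 1 and onto all weights $\ge5$.

For $n=2$ the cokernel is $k[a]/(a^4)$, and the dimensions in degrees $0,\dots,6$ are $1,1,2,2,3,3,4$. So there is no kernel in negative weights. The same is true on $k^8$ and on $\mathfrak l$. Thus $\kappa=2$.

Let $s$ span the kernel in $\mathfrak g_{-3}(1)$. Then $[y^+,s]=0$, because it is a kernel vector in $\mathfrak g_{-3}(3)$. Since $[h,s]=s$, we get $[y^-,s]\ne0$. So $[y^-,s]$ spans the kernel in $\mathfrak g_{-3}(-1)$.

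*The tangent space.* Let $T=T_uH$, and let $(\,,)$ be the nondegenerate invariant form on $\mathfrak g$. The scheme-theoretic centralizer of $u$ preserves $T$, so $[\mathfrak g^u,T]\subset T$.

**Claim.** *$T$ is not orthogonal to $\mathfrak s$.*

By surjectivity onto weight 1, there is $\xi\in s+\mathfrak g_{-1}(1)$ such that $x=(1-\operatorname{Ad}u)\xi$ lies in $\mathfrak g_{\ge3}(1)$. Let $x_3$ be the component of $x$ of weight 3.

Suppose first that $x_3\in[e,\mathfrak g_1(1)]$. By surjectivity onto weights $\ge5$, we can correct $\xi$ by terms of higher weight in $\mathfrak g(1)$ so that $\xi\in\mathfrak g^u$. Choose $x'\in\mathfrak g_3(-1)\subset T$ with $(s,x')\ne0$. Then $[\xi,x']\in T$, and $(h,[\xi,x'])=(s,x')\ne0$.

Suppose now that $x_3\notin[e,\mathfrak g_1(1)]$. The annihilator of $[e,\mathfrak g_1(1)]$ in $\mathfrak g_{-3}(-1)$ is the kernel of $\operatorname{ad}e$. So $([y^-,s],x_3)\ne0$.

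Work in a faithful representation over $k[\epsilon]/(\epsilon^3)$, and put $\exp(\epsilon\zeta)=1+\epsilon\zeta+\epsilon^2\zeta^2/2$. This is a point of any smooth subgroup whose Lie algebra contains $\zeta$. Indeed, choose a point $g(\epsilon)=1+\epsilon\zeta+\epsilon^2\zeta'$ of the subgroup. The product $g(\epsilon)g(-\epsilon)$ shows that $2\zeta'-\zeta^2$ lies in its Lie algebra, so the second-order term can be adjusted.

Therefore the following is a point of $H$:
$$\begin{aligned}\exp(-\epsilon\xi)\exp(\epsilon x)\,u\exp(\epsilon\xi)&=\exp(-\epsilon\xi)\exp(\epsilon x)\exp(\epsilon(\xi-x))\,u\\&=\big(1-\tfrac12\epsilon^2[\xi,x]\big)u .\end{aligned}$$
It is defined over the ring of dual numbers $k\oplus k\epsilon^2$, so $[\xi,x]\in T$. Finally, $(y^-,[\xi,x])=([y^-,s],x_3)\ne0$. This proves the claim.

Now $\mathfrak s\cap T^\perp$ is a proper ideal of $\mathfrak s$, hence zero. So the pairing map $T\to\mathfrak s^*$ is surjective. It kills $T_0=\mathfrak g_{\ge2}+(1-\operatorname{Ad}u)\mathfrak g$. By Lemma 1(c),
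$$\dim T\ge\dim T_0+3\ge(\dim H-2)+3>\dim H .$$
So $H$ is singular at $u$.

For the nilpotent piece of $\mathfrak g\cong\mathfrak g^*$, argue in the same way at $e$, which is semistable by Lemma 2. Use $T_0=\mathfrak g_{\ge2}+[\mathfrak g,e]$, and apply the first case of the claim with $\xi=s\in\mathfrak g^e$. This completes the proof of Theorem D. ∎
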